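\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathcal O}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ob}{\widetilde\varpi}
\newcommand{\Xd}{\widetilde X_1}
\newcommand{\Kb}{\overline K_0}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Deforming complexes beyond square zero]{Deformation-obstruction theory for complexes beyond square zero}
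\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We extend the Huybrechts--Thomas criterion for deforming a perfect complex from square zero thickenings to arbitrary closed embeddings. One has to allow the addition of a complex that itself deforms. There are then exactly two obstructions: a product of Atiyah and Kodaira--Spencer classes, and a class in $K$-theory. In dimension at most two, the second amounts to lifting the $K$-class of the complex. We show that this description fails in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $i\colon X_0\hookrightarrow X$ be a closed embedding with ideal $I$. A perfect complex $E_0$ on $X_0$ \emph{deforms} over $X$ if it is the derived restriction of a perfect complex on $X$. For $I^2=0$ this property is well understood. Following Lieblich \cite{Li} and Lowen \cite{Lo}, Huybrechts and Thomas \cite{HT} proved that it is equivalent to the vanishing of
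\begin{equation}\label{HT}
(\id_{E_0}\otimes\kappa)\circ A(E_0)\ \in\ \Ext^2_{X_0}(E_0,E_0\otimes I/I^2),
\end{equation}
the product of the truncated Atiyah and Kodaira--Spencer classes. Their schemes are noetherian and separated over a field, and embed into a smooth scheme. The obstruction theory has since been extended to ringed sites \cite{LO} and ring spectra \cite[\S16.2]{Lu}, \cite{Ba}, and the Atiyah class to algebraic stacks \cite{Ku}; see also \cite{Gr}.

These lifting criteria all concern square zero extensions. If $I$ is only nilpotent they can be applied to one power of $I$ at a time, but each obstruction then depends on all earlier choices. If $I$ is not nilpotent, the process never reaches $X$.

In this paper we give a criterion with no hypothesis on $I$. One concession is forced. Already for $I^3=0$ it can happen that $F_0$ and $E_0\oplus F_0$ deform while $E_0$ does not (Section \ref{cube}). So the most that a class compatible with direct sums can detect is the following. We say that $E_0$ \emph{deforms stably} if there are perfect complexes $E,F$ on $X$ with
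$$i^*E\cong E_0\oplus i^*F.$$

Two invariants enter. The first is a class $\ob(E_0)$ lifting \eqref{HT}. Over a field it is again the product of an Atiyah class and a Kodaira--Spencer class. It vanishes exactly when $E_0$ lifts to a derived version $\Xd$ of the first order neighbourhood $X_1=V(I^2)$; for a Cartier divisor, $\Xd$ is just $X_1$. The $K$-class of such a lift, taken modulo the effect of changing lifts, is the second invariant
$$[E_0]_1\in\Kb(\Xd).$$
It refines $[E_0]\in K_0(X_0)$.
\medskip

\noindent{\bf Theorem.} {\it Let $i\colon X_0\hookrightarrow X$ be any closed embedding of quasi-compact, quasi-separated schemes, and let $E_0$ be a perfect complex on $X_0$. Then $E_0$ deforms stably over $X$ if and only if
$$\ob(E_0)=0\qquad\text{and}\qquad[E_0]_1\in\operatorname{im}\big(K_0(X)\to\Kb(\Xd)\big).$$
The first condition alone holds if and only if $E_0\oplus E_0[1]$ deforms stably. If $I^2=0$, it holds if and only if $E_0$ itself deforms.}
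\medskip

Thus, stably, everything beyond first order is $K$-theory. For $I^2=0$ we are back at the theorem of \cite{HT}, by which $\ob(E_0)$ vanishes precisely when \eqref{HT} does.

Both conditions can often be made more explicit. If $X_0$ is a complete intersection of Cartier divisors, such as the closed fibre of a flat family over a regular local ring, then $\ob(E_0)$ may be replaced by the ordinary first order obstruction \eqref{HT}. For the closed fibre of a flat family over any noetherian local $\QQ$-algebra, it may be replaced by the product of Illusie's classes (Section \ref{smaller}). The second condition may be replaced by
\begin{equation}\label{Klift}
[E_0]\in\operatorname{im}\big(K_0(X)\to K_0(X_0)\big)
\end{equation}
if $X$ is affine, or if $X$ is noetherian of finite dimension and $\dim X_0\le2$ (Theorem \ref{low}). One would like \eqref{Klift} to suffice always. It does not: we construct a counterexample on a nilpotent thickening of a smooth projective threefold (Theorem \ref{three}).

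Two further consequences hold in every dimension. In a flat family over a discrete valuation ring, after adjoining a square root of the uniformiser, \eqref{Klift} is the only obstruction to stable deformation (Corollary \ref{ram}). For a nilpotent thickening on which a prime $p$ is nilpotent, $\ob(E_0)$ is the only obstruction to stably deforming some $E_0^{\oplus p^m}$ (Theorem \ref{torsion}).

The theorem is an analogue for closed embeddings of the extension theorem of Thomason and Trobaugh for open embeddings \cite[5.2.2]{TT}. Its proof combines Milnor patching for a sheaf of matrix algebras with Thomason's classification of dense subcategories \cite{Th}. The weaker property of being a direct summand of a restriction was studied by Auslander, Ding and Solberg \cite{ADS}, by Yoshino \cite{Yo}, and by Nasseh, Ono and Yoshino \cite{NOY1,NOY2}. The class $\ob$ is the geometric form of the obstruction in \cite{NOY1}. The new point is to decide when the complementary summand can be chosen to deform as well. The lifting of $K$-classes is treated in \cite{BEK,Mo}, and the theorems of \cite{BF,Pr} pass from classes to complexes under a semiregularity hypothesis. We need no such hypothesis, at the price of the summand $F$.
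\medskip

{\bf Notation.} Schemes are quasi-compact and quasi-separated. Functors on complexes are derived, while restrictions of sheaves of differentials are not. We write $\Perf(X)$ for the category of perfect complexes. These are the compact objects of $D_{qc}(X)$, and they generate it \cite[Thm.~3.1.1]{BVdB}.

\section{The obstruction class and the first order neighbourhood}

\subsection{The untruncated obstruction class}

\begin{definition}
The class $\ob(E_0)\in\Ext^1_{X_0}(E_0,Q_{E_0})$ is the boundary map of the exact triangle
$$Q_{E_0}\longrightarrow i^*i_*E_0\longrightarrow E_0$$
given by adjunction. We call $E_0$ \emph{unobstructed} if $\ob(E_0)=0$.
\end{definition}

The next observation is standard; compare \cite{NOY1}.

\begin{lem}\label{summand}
A perfect complex $E_0$ is unobstructed if and only if it is a direct summand of $i^*G$ for some $G\in\Perf(X)$.
\end{lem}

\begin{proof}
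Any map $i^*G\to E_0$ factors through the counit $i^*i_*E_0\to E_0$. So if the former has a section, the latter has one too. Conversely, write $i_*E_0$ as a filtered homotopy colimit of perfect complexes $G_\lambda$. Since $E_0$ is compact, a section of the counit factors through some $i^*G_\lambda$.
\end{proof}

\subsection{The product formula}

In this subsection we adopt the hypotheses of \cite{HT}. Let $I_\Delta$ be the ideal of the diagonal $\Delta\subset X_0\times X_0$. Put $h=\id\times i\colon X_0\times X_0\to X_0\times X$ and $H=h^*h_*\ko_\Delta$. The Fourier--Mukai transform of $H\to\mathcal H^0(H)=\ko_\Delta$ is the counit $i^*i_*\to\id$, so $\tau^{\le-1}H$ is the kernel of $E_0\mapsto Q_{E_0}$; see \cite[\S3.1]{HT}.

Applying $h^*$ to $\ko_{X_0\times X}\to h_*\ko_\Delta$ gives the middle arrow of a morphism of triangles
$$\begin{array}{ccccccc}
I_\Delta&\longrightarrow&\ko_{X_0\times X_0}&\longrightarrow&\ko_\Delta&\xrightarrow{\ \widetilde\alpha\ }&I_\Delta[1]\\
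\big\downarrow{\scriptstyle\widetilde\kappa}&&\big\downarrow&&\big\|&&\big\downarrow\\
\tau^{\le-1}H&\longrightarrow&H&\longrightarrow&\ko_\Delta&\longrightarrow&\tau^{\le-1}H[1].
\end{array}$$
The map $\widetilde\kappa$ is unique because $\Hom(I_\Delta,\ko_\Delta[-1])=0$. We call $\widetilde\alpha$ and $\widetilde\kappa$ the \emph{untruncated} Atiyah and Kodaira--Spencer classes. The usual universal Atiyah class is the composition of $\widetilde\alpha$ with $I_\Delta\to I_\Delta/I_\Delta^2$. Applied to $E_0$, the right hand square reads
$$\ob(E_0)=\widetilde\kappa(E_0)[1]\circ\widetilde\alpha(E_0).$$

By \cite[Lemma 2.2]{HT}, the sheaf $\mathcal H^{-1}(H)$ is $I/I^2$ placed on the diagonal. Hence $\tau^{\ge-1}H$ does not change if $X$ is replaced by $X_1$. The computation of its extension class in \cite[\S2.5]{HT} shows that $Q_{E_0}\to E_0\otimes I/I^2[1]$ takes $\ob(E_0)$ to the class \eqref{HT} for $X_0\subset X_1$.

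\subsection{A sheaf of matrix algebras}

We return to an arbitrary closed embedding. Let
$$\Lambda=\begin{pmatrix}\ko_X&I\\ I&\ko_X\end{pmatrix}\subset M_2(\ko_X),$$
with diagonal idempotents $e_1,e_2$. We use right modules. Let $\Perf(\Lambda)$ be the category of complexes that are locally quasi-isomorphic to bounded complexes of summands of finite free $\Lambda$-modules. For $a=1,2$, let $\chi_a\colon\Lambda\to\ko_{X_0}$ be the $a$th diagonal entry modulo $I$. Define
\begin{align*}
P_a&\colon\Perf(X)\to\Perf(\Lambda),& P_aG&=G\otimes_{\ko_X}e_a\Lambda,\\
q_a&\colon\Perf(\Lambda)\to\Perf(X_0),& q_aM&=\chi_a^*M,\\
U&\colon\Perf(\Lambda)\to\Perf(X),& UM&=M\otimes_\Lambda\ko_X^{2},
\end{align*}
where $\ko_X^2$ denotes column vectors. The functor $P_a$ is fully faithful, since $\Hom(P_aG,M)=\Hom(G,Me_a)$ and $e_a\Lambda e_a=\ko_X$. We have
\begin{equation}\label{rel}
q_aP_a\cong i^*,\qquad q_1P_2=q_2P_1=0,\qquad i^*U\cong q_1\oplus q_2.
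\end{equation}
The last identity holds because $\Lambda$ acts diagonally on $\ko_{X_0}^2$.

\begin{lem}\label{gen}
The images of $P_1$ and $P_2$ generate $\Perf(\Lambda)$ as a thick subcategory.
\end{lem}

\begin{proof}
For $M$ perfect, $\mathcal{H}om_\Lambda(M,-)$ preserves quasi-coherence and direct sums. Since $R\Gamma(X,-)$ preserves direct sums on $D_{qc}(X)$, the object $M$ is compact in $D_{qc}(\Lambda)$. The objects $G\otimes\Lambda=P_1G\oplus P_2G$ generate $D_{qc}(\Lambda)$, because the forgetful functor to $D_{qc}(X)$ is conservative. Every compact object lies in the thick subcategory generated by a set of compact generators \cite[Lemma 2.2]{Ne}.
\end{proof}

The following is a form of Milnor patching.

\begin{lem}\label{patch}
If $G\in\Perf(X)$ and $i^*G\cong E_0\oplus F_0$, then $E_0\cong q_1M$ for some $M\in\Perf(\Lambda)$.
\end{lem}

\begin{proof}
Let $\widehat G$ be the tensor product of $G$ with the $\Lambda$-module $(\ko_X,\ko_X)$ of row vectors. Define $M$ to be the fibre of
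\begin{equation}\label{fib}
\widehat G\longrightarrow\chi_{1*}i^*G\oplus\chi_{2*}i^*G\longrightarrow\chi_{1*}F_0\oplus\chi_{2*}E_0.
\end{equation}
The composition $M\to\widehat G\to\chi_{1*}i^*G\to\chi_{1*}E_0$ is adjoint to a map $q_1M\to E_0$. We check locally that $M$ is perfect and that this map is an isomorphism. Away from $X_0$ we have $M=P_1G$, so consider a point of $X_0$.

Over its local rings, represent $G$, $E_0$ and $F_0$ by minimal free complexes. A homotopy equivalence of minimal complexes is an isomorphism, so the given decomposition is one of complexes. Lift bases and spread out to a neighbourhood. There $G$ becomes a bounded complex of finite free modules
\begin{equation}\label{block}
G^n=E^n\oplus F^n,\qquad\text{with differential block diagonal modulo }I,
\end{equation}
inducing the given decomposition of $i^*G$. Now \eqref{fib} is termwise surjective, with kernel
$$(E^n\oplus IF^n,\ IE^n\oplus F^n)=(E^n\otimes e_1\Lambda)\oplus(F^n\otimes e_2\Lambda).$$
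So $M$ is perfect, and $q_1M\to E_0$ is the identity of $E^\bullet/IE^\bullet$.
\end{proof}

\subsection{The derived first order neighbourhood}

We need $\Xd$ only through its perfect complexes, so we define these directly.

\begin{definition}
Let $\Perf(\Xd)$ be the idempotent completion of the Verdier quotient $\Perf(\Lambda)/P_2\Perf(X)$. It is triangulated \cite{BS}, and we write $K_0(\Xd)$ for its Grothendieck group. The functors $P_1$ and $q_1$ induce exact functors
$$\Perf(X)\xrightarrow{\ j^*\ }\Perf(\Xd)\xrightarrow{\ \rho\ }\Perf(X_0),\qquad\rho j^*\cong i^*.$$
A \emph{first order lift} of $E_0$ is an object $E_1$ with $\rho E_1\cong E_0$.
\end{definition}

The name comes from the fact, not used below, that the derived quotient of $\Lambda$ by $e_2$ is the cone of $I\otimes^{L}I\to\ko_X$, whose $\mathcal H^0$ is $\ko_{X_1}$. The underived quotient is the homomorphism $\chi\colon\Lambda\to\ko_X/I^2$ given by the first diagonal entry. As $\chi(e_2)=0$, it induces a functor
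$$\chi^*\colon\Perf(\Xd)\to\Perf(X_1)$$
through which $\rho$ factors.

\begin{prop}\label{first}
A perfect complex $E_0$ is unobstructed if and only if it has a first order lift. In that case it deforms over $X_1$.
\end{prop}

\begin{proof}
An unobstructed complex has a first order lift by Lemmas \ref{summand} and \ref{patch}. Conversely, any $E_1$ is a summand of the image of some $M\in\Perf(\Lambda)$. Then $\rho E_1$ is a summand of $q_1M$, and hence of $i^*UM$ by \eqref{rel}. Finally, $\chi^*E_1$ is a deformation of $\rho E_1$ over $X_1$.
\end{proof}

\begin{lem}\label{cartier}
If $X_0$ is an effective Cartier divisor, then $\chi^*\colon\Perf(\Xd)\to\Perf(X_1)$ is an equivalence.
\end{lem}

\begin{proof}
Since $I$ is invertible, we have an exact sequence
$$0\to I\otimes e_2\Lambda\to e_1\Lambda\to\chi_*\ko_{X_1}\to0.$$
So the fibre of $M\to\chi_*\chi^*M$ is $P_2(G\otimes I)$ when $M=P_1G$. It is $M$ when $M=P_2G$. By Lemma \ref{gen} it lies in $P_2\Perf(X)$ for all perfect $M$. Moreover $\chi_*\chi^*M$ is right orthogonal to $P_2\Perf(X)$. Morphisms from $M'$ to $M$ in the quotient are therefore given by
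$$\Hom_\Lambda(M',\chi_*\chi^*M)=\Hom_{X_1}(\chi^*M',\chi^*M).$$
Thus $\chi^*$ is fully faithful. Its image is thick and contains all restrictions from $X$, and these generate $\Perf(X_1)$ by the argument of Lemma \ref{gen}.
\end{proof}

\subsection{When smaller classes suffice}\label{smaller}

The next statement is a global form of the weak lifting theorems of \cite{ADS,Yo}. Under the hypotheses of \cite{HT}, it says that $\ob(E_0)$ vanishes if and only if \eqref{HT} does.

\begin{prop}\label{ci}
Let $X_0=D_1\cap\dots\cap D_r$, where each $D_a$ is an effective Cartier divisor on $X$ that restricts to one on $D_1\cap\dots\cap D_{a-1}$. Then $E_0$ is unobstructed if and only if it deforms over $X_1$. The same holds with $X$ replaced by any closed subscheme containing $X_1$.
\end{prop}

\begin{proof}
By Proposition \ref{first} and Lemma \ref{summand}, it suffices to show that if $E_0$ has a deformation $E_1$ over $X_1$, then $E_0$ is a summand of a restriction from $X$. For $r=1$ this follows from Lemma \ref{cartier}.

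In general let $X'=D_1\cap\dots\cap D_{r-1}$, let $X_1'$ be its first order neighbourhood in $X$, and let $g\colon X_0\hookrightarrow X'$ be the inclusion. The conormal sheaf of $X'$ is locally free, so $Z=D_r\cap X'_1$ is Cartier in $X_1'$. Moreover $Z\subset X_1$. The direct image of $E_1|_Z$ on $X_1'$ is perfect, and by Tor-independent base change it restricts to $g_*E_0$. By induction, $g_*E_0$ is a summand of a restriction from $X$. By the case $r=1$, the complex $E_0$ is a summand of $g^*g_*E_0$.
\end{proof}

In general one can compose Illusie's Atiyah class with the Kodaira--Spencer map $L^\bullet_{X_0}\to L^\bullet_{X_0/X}$. By functoriality, the product is the relative Atiyah class \cite[IV.2.3]{Il}
$$A(E_0/X)\in\Ext^1_{X_0}(E_0,E_0\otimes L^\bullet_{X_0/X}).$$

Now let $X$ be a $\QQ$-scheme. By a \emph{minimal model} we mean a dg algebra resolution $\mathcal A=\bigoplus_{n\ge0}\mathcal A_n$ of $\ko_{X_0}$ which is the graded symmetric $\ko_X$-algebra on vector bundles in positive homological degrees, and which satisfies $d\mathcal A\subset I\mathcal A$. For the zero scheme of a regular section of a vector bundle, the Koszul complex is a minimal model. For the closed fibre of a flat family over a noetherian local $\QQ$-algebra, one takes the pull-back of the acyclic closure of the residue field. This is minimal by the theorem of Gulliksen and Schoeller \cite[Thm.~6.3.5]{Av}.

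\begin{prop}\label{illusie}
If a minimal model exists, then $\ob(E_0)=0$ if and only if $A(E_0/X)=0$.
\end{prop}

This is close in spirit to the formality theorem of \cite{AC}. The corresponding question for dg modules is raised in \cite[\S6]{NOY2}.

\begin{proof}
Let $\delta\colon\mathcal A\to\Omega=\Omega_{\mathcal A/\ko_X}$ be the universal derivation, so that $\Omega$ represents $L^\bullet_{X_0/X}$. Let $N$ be a K-flat dg $\mathcal A$-module resolving $E_0$. Tensor products in this proof are over $\mathcal A$. As in \cite[\S3]{BF}, the class $A(E_0/X)$ is that of the extension
$$0\to\Omega\otimes N\to\mathcal J(N)\to N\to0,$$
where $\mathcal J(N)=N\oplus(\Omega\otimes N)$ as a complex and $a(x,w)=(ax,\delta a\otimes x+aw)$. It is natural in $E_0$ and vanishes on restrictions from $X$. So it vanishes on unobstructed complexes by Lemma \ref{summand}.

Conversely, suppose that $\mathcal J(N)\to N$ has a section in $D(\mathcal A)$. Its second component is a morphism $\nabla\colon N\to\Omega\otimes N$ in $D(\ko_X)$. The algebra $T=\mathcal A/I\mathcal A$ has zero differential, and
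$$i^*i_*E_0=T\otimes N,\qquad Q_{E_0}=T_{\ge1}\otimes N.$$
Sending $a\in\mathcal A_n$ to $n\bar a$ defines an $\ko_X$-linear derivation $\mathcal A\to T_{\ge1}$, which is a chain map by minimality. Let $\xi\colon\Omega\to T_{\ge1}$ be the corresponding linear map. Then $(\xi\otimes1)\nabla$ is adjoint to a morphism
$$\theta\colon i^*i_*E_0\to Q_{E_0}.$$
We claim that its restriction to $Q_{E_0}$ is an isomorphism. This splits the triangle defining $\ob(E_0)$.

The claim can be checked on stalks. There we may take $N$ semi-free and zero in sufficiently low homological degrees, and represent the section by a strict one. Then $\nabla(ax)=\delta a\otimes x+a\nabla x$, so that
$$\theta(\bar a\otimes x)=n\,\bar a\otimes x+\bar a\,\theta(1\otimes x)\qquad(\bar a\in T_n),$$
with $\theta(1\otimes x)\in T_{\ge1}\otimes N$. Hence $\theta$ preserves the filtration $T_{\ge n}\otimes N$ and acts by $n$ on its $n$th quotient. The filtration is finite in each degree, and every $n\ge1$ is invertible. The claim follows.
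\end{proof}

\section{Stable deformations}

\subsection{Two groups}

Call two unobstructed complexes $E_0,E_0'$ equivalent if $E_0\oplus i^*F\cong E_0'\oplus i^*F'$ for some $F,F'\in\Perf(X)$. The equivalence classes $\cl{E_0}$ form a commutative monoid $\mathcal G$ under direct sum, and Lemma \ref{summand} says that $\mathcal G$ is a group. By definition, $\cl{E_0}=0$ if and only if $E_0$ deforms stably. From \eqref{rel} we obtain
\begin{equation}\label{key}
\cl{q_1M}+\cl{q_2M}=0\qquad\text{for all }M\in\Perf(\Lambda).
\end{equation}

\begin{definition}
Let $\Kb(\Xd)$ be the quotient of $K_0(\Xd)$ by the relations $[E_1]=[E_1']$ whenever $\rho E_1\cong\rho E_1'$. For $E_0$ unobstructed, $[E_0]_1\in\Kb(\Xd)$ is the class of any first order lift.
\end{definition}

This class is additive in direct sums, it maps to $[E_0]\in K_0(X_0)$, and $[i^*G]_1=j^*[G]$.

The group $\mathcal G$ is defined by direct sums alone. We must show that exact triangles on $\Xd$ also give relations in it.

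\subsection{Additivity}

Let $\mathcal T\subset\Perf(\Xd)$ be the smallest strictly full triangulated subcategory containing all $j^*G$. We do not close it under summands.

\begin{lem}\label{cells}
If $E_1\in\mathcal T$, then $\cl{\rho E_1}=0$.
\end{lem}

\begin{proof}
By the octahedral axiom, finite iterated extensions of objects $j^*G$ already form a triangulated subcategory. So each object of $\mathcal T$ is reached from $0$ by repeatedly replacing an object $E_1$ with the cone of a morphism $f\colon j^*G\to E_1$. We show inductively that each object obtained in this way is isomorphic to the image of some $M\in\Perf(\Lambda)$ with $\cl{q_1M}=0$.

Suppose that this holds for $E_1$. In the Verdier quotient, $f$ is represented by a diagram
$$P_1G\xrightarrow{\ f'\ }M'\xleftarrow{\ s\ }M,$$
where the cone of $s$ lies in $P_2\Perf(X)$. The cone of $f$ is the image of the cone $M''$ of $f'$. Since $q_1P_2=0$, we have $q_1M'\cong q_1M$. Since $q_2P_1=0$, we have $q_2M''\cong q_2M'$. Using \eqref{key} twice gives
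\[\cl{q_1M''}=-\cl{q_2M''}=-\cl{q_2M'}=\cl{q_1M'}=\cl{q_1M}=0.\qedhere\]
\end{proof}

\begin{thm}\label{iso}
The assignment $\cl{E_0}\mapsto[E_0]_1$ defines an isomorphism
$$\mathcal G\ \cong\ \Kb(\Xd)\big/j^*K_0(X).$$
\end{thm}

\begin{proof}
It is a well-defined homomorphism by the properties of $[E_0]_1$ noted above. We construct its inverse.

By Lemma \ref{gen}, the subcategory $\mathcal T$ is dense: every object of $\Perf(\Xd)$ is a summand of an object of $\mathcal T$. Thomason's theorem \cite[Thm.~2.1]{Th} states that an object of an essentially small triangulated category belongs to a strictly full dense triangulated subcategory if and only if its class lies in the image of $K_0$ of that subcategory. In particular $\mathcal T$ contains every object of class zero.

Given an exact triangle $E_1'\to E_1\to E_1''$, the objects $E_1'\oplus E_1''\oplus E_1[1]$ and $E_1\oplus E_1[1]$ both have class zero. Lemma \ref{cells} gives
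$$\cl{\rho E_1'}+\cl{\rho E_1''}=-\cl{\rho E_1[1]}=\cl{\rho E_1}.$$
So $[E_1]\mapsto\cl{\rho E_1}$ is a homomorphism $K_0(\Xd)\to\mathcal G$. It respects the relations defining $\Kb(\Xd)$ and kills $j^*K_0(X)$. The induced map is the required inverse.
\end{proof}

We can now deduce the Theorem of the Introduction.

\begin{cor}\label{main}
Let $E_0$ be a perfect complex on $X_0$.
\begin{enumerate}
\item[(i)] $E_0$ deforms stably if and only if $\ob(E_0)=0$ and $[E_0]_1\in j^*K_0(X)$.
\item[(ii)] $E_0\oplus E_0[1]$ deforms stably if and only if $\ob(E_0)=0$.
\item[(iii)] If $I^2=0$, then $E_0$ deforms if and only if $\ob(E_0)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case $\ob(E_0)=0$ is necessary by Lemma \ref{summand}. Part (i) then follows from Theorem \ref{iso}. For (ii), if $E_1$ is a first order lift of $E_0$, then $E_1\oplus E_1[1]$ has class zero. Part (iii) follows from Proposition \ref{first}, since $X_1=X$.
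\end{proof}

\section{The $K$-theoretic obstruction}

The condition \eqref{Klift} is clearly necessary for $E_0$ to deform stably. We now give cases in which it suffices for an unobstructed complex.

\subsection{Split first order neighbourhoods}

\begin{thm}\label{split}
Let $X_0\subset X\subset\mathcal X$ be closed embeddings. Suppose that $X_0$ is an effective Cartier divisor in $\mathcal X$, and that its first order neighbourhood $\mathcal X_1$ in $\mathcal X$ retracts onto $X_0$. Then a perfect complex $E_0$ deforms stably over $X$ if and only if $[E_0]\in i^*K_0(X)$.
\end{thm}

\begin{proof}
Extension of scalars between the matrix algebras of $\mathcal X$ and $X$ is compatible with $P_2$ and $q_1$. Together with the retraction and Lemma \ref{cartier}, it gives an exact functor
$$\sigma\colon\Perf(X_0)\to\Perf(\mathcal X_1)\cong\Perf(\widetilde{\mathcal X}_1)\to\Perf(\Xd)$$
with $\rho\sigma\cong\id$. So every $E_0$ is unobstructed, and $[E_0]_1=[\sigma E_0]$ depends only on $[E_0]$. If $[E_0]=[i^*G]$, then $[E_0]_1=[i^*G]_1=j^*[G]$, and Corollary \ref{main} applies.
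\end{proof}

\begin{cor}\label{ram}
Let $\mathcal Y$ be flat over a discrete valuation ring $R$ with uniformiser $\pi$, and let $X_0$ be its closed fibre. Let $X$ be the base change of $\mathcal Y$ to $R[\sqrt\pi]$, or to a nonzero quotient of this ring. Then a perfect complex on $X_0$ deforms stably over $X$ if and only if its class lifts to $K_0(X)$.
\end{cor}

\begin{proof}
If $k$ is the residue field, then $R[\sqrt\pi]/\pi\cong k[s]/s^2$ as an $R$-algebra. So the first order neighbourhood of $X_0$ in $\mathcal X=\mathcal Y\otimes_RR[\sqrt\pi]$ is $X_0\times_k\Spec(k[s]/s^2)$.
\end{proof}

\begin{remark}
Let $\mathcal Y$ be smooth and proper over $k[[t]]$, with $k$ algebraic over $\QQ$. Suppose that for each $p$ the horizontal extension of $\ch_p(E_0)$ lies in $F^pH^{2p}_{\rm dR}(\mathcal Y/k[[t]])$. Then $[E_0]$ lifts to every infinitesimal neighbourhood of $X_0$ by \cite[Thm.~1.1]{Mo}. Hence $E_0$ deforms stably over $k[\sqrt t]/t^n$ for all $n$, whether or not it is semiregular. The summand $F$ may depend on $n$, so this does not produce a formal deformation.
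\end{remark}

\subsection{Low dimension}

We use nonconnective $K$-theory of perfect complexes over quasi-coherent sheaves of algebras. It satisfies Zariski descent by the argument of \cite[\S\S8, 10]{TT}; compare \cite[App.~B]{LT}.

\begin{thm}\label{low}
Assume one of the following.
\begin{enumerate}
\item[(i)] $X$ is affine.
\item[(ii)] $X$ is noetherian of finite dimension and $\dim X_0\le2$.
\item[(iii)] $X$ is noetherian of finite dimension, $\dim X_0=3$, and $H^3(X_0,I/I^2\otimes I/I^2)=0$, where the tensor product is underived.
\end{enumerate}
Then $E_0$ deforms stably if and only if $\ob(E_0)=0$ and $[E_0]\in i^*K_0(X)$.
\end{thm}

\begin{proof}
Form $\Lambda'=\Lambda\times_{\ko_{X_0}}\ko_X$ using $\chi_1$. Let $\Phi$ be the Zariski sheaf of spectra defined as the fibre of
$$K(\Lambda')\longrightarrow K(\Lambda)\times^h_{K(\ko_{X_0})}K(\ko_X).$$
We first show that $\pi_{-1}\Phi(X)=0$.

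The kernels of the two projections from $\Lambda'$ are the ideals $J_1=\ker\chi_1$ and $J_2=I$, which intersect in zero. On affine opens, $\Phi$ is their birelative $K$-theory. For ideals $J_1,J_2$ in a ring $C$ with $J_1\cap J_2=0$, the birelative groups vanish in degrees $\le1$, and in degree $2$ they are naturally $J_1\otimes_{C\otimes C^{\rm op}}J_2$ \cite{GL,Ke}. (For the vanishing see also \cite[Thm.~A]{LT}.) In our case $J_1/J_1^2=J_2/J_2^2=I/I^2$, so the latter group is $I/I^2\otimes_{\ko_{X_0}}I/I^2$.

This gives the vanishing in case (i). In the other cases we use the descent spectral sequence
$$H^p(X,\pi_q\Phi)\Longrightarrow\pi_{q-p}\Phi(X).$$
The homotopy sheaves $\pi_q\Phi$ are supported on $X_0$, since $\Lambda'=\Lambda\times\ko_X$ outside $X_0$. The terms contributing to $\pi_{-1}$ are therefore $H^{q+1}(X_0,\pi_q\Phi)$ with $q\ge2$, and these vanish by hypothesis.

Now let $E_0$ be unobstructed, with $[E_0]=i^*\xi$. Write $E_0\cong q_1M$ by Lemma \ref{patch}. The pair $([M],\xi)$ comes from $\pi_0$ of the homotopy fibre product, and hence from $K_0(\Lambda')$. Represent such a preimage by a perfect complex, and let $M'\in\Perf(\Lambda)$ and $G\in\Perf(X)$ be its two images. Then $[M']=[M]$ and $q_1M'\cong i^*G$. Thus
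$$[E_0]_1=[q_1M']_1=j^*[G],$$
and Corollary \ref{main} applies.
\end{proof}

\begin{cor}
Let $X$ be a noetherian nilpotent thickening of a smooth connected quasi-projective surface $X_0$ over a field. Then $E_0$ deforms stably if and only if $\ob(E_0)=0$ and $\det E_0$ extends to a line bundle on $X$.
\end{cor}

\begin{proof}
Necessity is clear. The kernel of rank and determinant on $K_0(X_0)$ is generated by structure sheaves of closed points. Each of these deforms: take the Koszul complex on lifts of local parameters and extend by zero. So $[E_0]$ lifts if $\det E_0$ does.
\end{proof}

\subsection{Torsion ideals}

\begin{thm}\label{torsion}
Suppose that $I$ is nilpotent and that $NI=0$ for an integer $N>0$. Then $\ob(E_0)=0$ if and only if $E_0^{\oplus N^m}$ deforms stably for some $m$.
\end{thm}

\begin{proof}
The relative $K$-groups of a nilpotent ideal killed by $N$ are each killed by a power of $N$ \cite[Thm.~D]{LT}. This applies locally to $\ko_X\to\ko_{X_0}$, and to $\Lambda\to\ko_{X_0}\times\ko_{X_0}$, whose kernel is $M_2(I)$. By Mayer--Vietoris, both the second map and the composition in
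$$K_0(X)^{2}\xrightarrow{\ P_1+P_2\ }K_0(\Lambda)\xrightarrow{\ (q_1,q_2)\ }K_0(X_0)^{2}$$
become isomorphisms after inverting $N$. So the first map does too. If $E_0\cong q_1M$ is unobstructed, it follows that $N^m[E_0]_1\in j^*K_0(X)$ for some $m$. Now apply Corollary \ref{main}. The converse follows from Lemma \ref{summand}.
\end{proof}

\section{Counterexamples}

We show that none of the three new features of the Theorem can be dropped: the summand $F$, the untruncated class $\ob$, and the refined class $[E_0]_1$.

\subsection{An ideal of cube zero}\label{cube}

Let $k$ be a field and let $A$ be the localisation at the origin of
$$k[x,y,z,t]/(xy-t^2,\ yz,\ t^3).$$
Put $X=\Spec A$, $I=(t)$ and $B=A/I$. A basis of the displayed graded ring consists of the monomials not divisible by $xy$, $yz$, $t^2z$ or $t^3$. Hence the annihilator of $t$ is $(t^2,tz)\subset I$, and $t^2,tx,ty$ are linearly independent. Comparing quadratic terms, we find:
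\begin{equation}\label{unit}
\text{if }x'\equiv x,\ y'\equiv y\bmod I\text{ and }x'y'+t^2c=0,\text{ then }c\text{ is a unit}.
\end{equation}

First let $E_0=(B\xrightarrow{x}B\xrightarrow{y}B)$, in degrees $0,1,2$. By \eqref{block} and \eqref{unit} with $c=0$, it does not deform. But $E_0\oplus B[-1]$ is the restriction of
$$A\xrightarrow{\ (x,\,t)^{T}\ }A^2\xrightarrow{\ (y,\,-t)\ }A.$$
So stable deformability is strictly weaker than deformability.

Next let $E_0=(B\xrightarrow{x}B\xrightarrow{y}B\xrightarrow{z}B)$. The same formula defines a deformation over $A/I^2$, so the class \eqref{HT} vanishes. Suppose that $\ob(E_0)=0$, and choose $G$ as in \eqref{block} with $E^\bullet/IE^\bullet=E_0$. The differentials $E^0\to G^1\to G^2\to E^3$ have the form
$$\begin{pmatrix}x'\\ tu\end{pmatrix},\qquad\begin{pmatrix}y'&tv\\ tw&\phi\end{pmatrix},\qquad\begin{pmatrix}z'&ts\end{pmatrix},$$
where $x',y',z'$ lift $x,y,z$. Hence
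$$x'y'+t^2vu=0,\qquad t(wx'+\phi u)=0,\qquad t(z'v+s\phi)=0.$$
By \eqref{unit}, $vu$ is a unit. The other two equations give $z\,vu=-s\phi u=sw\,x$ in $B$. Then $z\in xB$, which is false. So $\ob(E_0)\ne0$.

\subsection{A threefold}

\begin{thm}\label{three}
There are a smooth complex projective threefold $X_0$, a projective nilpotent thickening $X$ of it, and a rank two vector bundle $E_0$ on $X_0$, such that $\ob(E_0)=0$ and $[E_0]\in i^*K_0(X)$, but $E_0$ does not deform stably.
\end{thm}

\begin{proof}
\emph{Step 1: a family of surfaces.} Let $\mathcal C$ be the family of elliptic curves $y^2=x(x-1)(x-2-t^2)$ over a neighbourhood of $t=0$, with central fibre $C$. Put $\mathcal S=C\times\mathcal C$ and $S=C\times C$. The subscheme $S_1=\{t^2=0\}$ of $\mathcal S$ is $S\times\Spec(\CC[t]/t^2)$. Let $L$ be a very ample line bundle on $S$ of the form $\ko(\Delta_C)\otimes(L'\boxtimes L')$. We claim that
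\begin{equation}\label{nolift}
c_1(L)\notin\operatorname{im}\big(H^1(\Omega_{\mathcal S}|_{S_1})\to H^1(\Omega_S)\big).
\end{equation}

The family $\mathcal C$ is pulled back from the Legendre family along $t\mapsto2+t^2$. So the class of
$$0\to\ko_{S_1}dt\to\Omega_{\mathcal S}|_{S_1}\to\Omega_S\otimes\CC[t]/t^2\to0$$
is $2t\theta$, where $\theta\in H^1(T_C)$ is the nonzero Kodaira--Spencer class of the Legendre family, placed on the second factor. Contraction with $\theta$ maps $H^1(\ko_C)\otimes H^0(\Omega_C)$ isomorphically onto $H^2(\ko_S)$ and kills the other K\"unneth summands of $H^1(\Omega_S)$. The diagonal has a nonzero component in this summand, and $L'\boxtimes L'$ has none. Hence every lift of $c_1(L)$ to $H^1(\Omega_S)\otimes\CC[t]/t^2$ has boundary $2t\,\theta\cdot c_1(L)\neq0$. This proves \eqref{nolift}.

\emph{Step 2: the construction.} Put $Y=S\times\PP^2\subset\mathcal Y=\mathcal S\times\PP^2$, and write $\ko(a,b)=L^{a}\boxtimes\ko(b)$. Choose sections $f_0,f_1,f_2$ of $L$ with no common zero, and let
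$$X_0=\{f_0z_0+f_1z_1+f_2z_2=0\}\subset Y.$$
This is a $\PP^1$-bundle over $S$ and a divisor in the ample class $\ko(1,1)$. Let $J$ be its ideal in $\mathcal Y$ and put $X=V(J^{n+1})$, with $n\ge2$ to be chosen in Step 4. Finally let
$$W=\ko(1,0)\oplus\ko(-1,1),\qquad E_0=W|_{X_0}.$$

The first order neighbourhood $Y_1=S_1\times\PP^2$ of the divisor $Y\subset\mathcal Y$ retracts onto $Y$. By Proposition \ref{ci}, $W$ is a summand of a restriction from $\mathcal Y$. Therefore $\ob(E_0)=0$.

On $X_0$ we have the monad
$$\ko(0,-1)\xrightarrow{\ z\ }\ko^{3}\xrightarrow{\ f\ }\ko(1,0).$$
Its cohomology is a line bundle, equal to $\ko(-1,1)$ by taking determinants. So $[E_0]=3[\ko]-[\ko(0,-1)]$, and this class extends to $\mathcal Y$.

\emph{Step 3: an invariant.} For a perfect complex $G$ on a $\CC$-scheme, let $\ch_2(G)\in H^2(\Omega^2)$ be half the trace of the square of its classical Atiyah class. It is compatible with pull-backs and direct sums. Let $Z=2X_0\subset Y$. Then $Z\subset X$ and $\Omega_Z|_{X_0}=\Omega_Y|_{X_0}$. We claim that for $G\in\Perf(Z)$, the image
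$$c(G)\in H^2(X_0,\Omega^2_Y|_{X_0})$$
of $\ch_2(G)$ depends only on the isomorphism class of the restriction $G_0$ of $G$ to $X_0$.

For $m>0$, the sheaves $\Omega^p_S\otimes L^{-m}$ and $\Omega^p_{\PP^2}(-m)$ have cohomology only in degree $2$. So $\Omega^p_Y(-m,-m)$ has cohomology only in degree $4$. The restriction sequences for $X_0\subset Y$ now give
\begin{equation}\label{van}
H^2(X_0,\Omega_Y(-1,-1)|_{X_0})=0,\qquad H^2(Y,\Omega_Y^2)\xrightarrow{\ \sim\ }H^2(X_0,\Omega^2_Y|_{X_0}).
\end{equation}

Let $G,G'$ have the same restriction $G_0$. Their Atiyah classes restrict to elements $a,a'\in\Ext^1(G_0,G_0\otimes\Omega_Y|_{X_0})$, both lifting the Atiyah class of $G_0$. By the conormal sequence, $a'-a$ comes from $\Ext^1(G_0,G_0(-1,-1))$. Hence
$$2c(G')-2c(G)=\tr\big(a'(a'-a)\big)+\tr\big((a'-a)a\big)$$
comes from $H^2(X_0,\Omega_Y(-1,-1)|_{X_0})$. This group is zero, which proves the claim.

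\emph{Step 4: the contradiction.} Let $\mathcal F=\Omega^2_{\mathcal Y}|_{Y_1}$, and let $D$ be the Cartier divisor $X_0\times\Spec(\CC[t]/t^2)$ on $Y_1$. The sheaf $\mathcal F(-mD)$ is an extension of two copies of the vector bundle $\mathcal F|_Y(-m,-m)$ on the fourfold $Y$. By Serre duality and Serre vanishing, we can choose $n\ge2$ with
$$H^3\big(Y_1,\mathcal F(-(n-1)D)\big)=0.$$

Suppose that $i^*E\cong E_0\oplus i^*F$, and put $\gamma=\ch_2(E)-\ch_2(F)\in H^2(X,\Omega^2_X)$. Apply Step 3 to $E|_Z$ and $W|_Z\oplus F|_Z$. It shows that $\gamma$ and $\ch_2(W)$ have the same image in $H^2(X_0,\Omega^2_Y|_{X_0})$.

Since $d(J^{n+1})\subset J^n\Omega_{\mathcal Y}$ and $J^n\ko_{Y_1}\subset\ko_{Y_1}(-(n-1)D)$, restriction of forms factors as
$$\Omega^2_X\longrightarrow\mathcal F/\mathcal F(-(n-1)D)\longrightarrow\Omega^2_Y|_{X_0}.$$
By the choice of $n$, the image of $\gamma$ in $H^2$ of the middle term lifts to $H^2(Y_1,\mathcal F)$. By \eqref{van}, this lift restricts to $\ch_2(W)\in H^2(Y,\Omega^2_Y)$.

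The map $H^2(Y_1,\mathcal F)\to H^2(Y,\Omega_Y^2)$ respects the K\"unneth decompositions with respect to $\PP^2$. The component of $\ch_2(W)$ in $H^1(\Omega_S)\otimes H^1(\Omega_{\PP^2})$ is $-c_1(L)\otimes c_1(\ko(1))$. So $c_1(L)$ lifts to $H^1(\Omega_{\mathcal S}|_{S_1})$, contradicting \eqref{nolift}.
\end{proof}

\begin{remark}
Products with projective spaces give such examples in every dimension $\ge3$, so the bound in Theorem \ref{low}(ii) is optimal. These examples are not flat families over an Artin base. For fibres of smooth projective families, outside the cases of Theorems \ref{split} and \ref{low}, we have not decided whether \eqref{Klift} can replace the condition on $[E_0]_1$.
\end{remark}

\begin{thebibliography}{NOY2}

\bibitem[AC]{AC} D.~Arinkin and A.~C\u ald\u araru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. 231 (2012).

\bibitem[ADS]{ADS} M.~Auslander, S.~Ding and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993).

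\bibitem[Av]{Av} L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166 (1998).

\bibitem[BS]{BS} P.~Balmer and M.~Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra 236 (2001).

\bibitem[Ba]{Ba} S.~Barkan, \emph{Explicit square zero obstruction theory}, arXiv:2211.07034.

\bibitem[BEK]{BEK} S.~Bloch, H.~Esnault and M.~Kerz, \emph{Deformation of algebraic cycle classes in characteristic zero}, Algebr. Geom. 1 (2014).

\bibitem[BVdB]{BVdB} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[BF]{BF} R.-O.~Buchweitz and H.~Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003).

\bibitem[Gr]{Gr} J.~Grivaux, \emph{Derived geometry of the first formal neighborhood of a smooth analytic cycle}, arXiv:1505.04414.

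\bibitem[GL]{GL} D.~Guin-Wal\'ery and J.-L.~Loday, \emph{Obstruction \`a l'excision en $K$-th\'eorie alg\'ebrique}, in: Lecture Notes in Math. 854 (1981).

\bibitem[HT]{HT} D.~Huybrechts and R.~P.~Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. 346 (2010). Numbering follows the corrected version, arXiv:0805.3527.

\bibitem[Il]{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239 (1971).

\bibitem[Ke]{Ke} F.~Keune, \emph{Doubly relative $K$-theory and the relative $K_3$}, J. Pure Appl. Algebra 20 (1981).

\bibitem[Ku]{Ku} N.~Kuhn, \emph{The Atiyah class on algebraic stacks}, arXiv:2306.13934.

\bibitem[LT]{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem[Li]{Li} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

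\bibitem[LO]{LO} M.~Lieblich and M.~Olsson, \emph{Deformation theory of perfect complexes and traces}, arXiv:2104.12736.

\bibitem[Lo]{Lo} W.~Lowen, \emph{Obstruction theory for objects in abelian and derived categories}, Comm. Algebra 33 (2005).

\bibitem[Lu]{Lu} J.~Lurie, \emph{Spectral algebraic geometry}, book draft (2018).

\bibitem[Mo]{Mo} M.~Morrow, \emph{A case of the deformational Hodge conjecture via a pro Hochschild--Kostant--Rosenberg theorem}, C. R. Math. 352 (2014).

\bibitem[NOY1]{NOY1} S.~Nasseh, M.~Ono and Y.~Yoshino, \emph{Obstruction to na\"\i ve liftability of DG modules}, arXiv:2109.00607.

\bibitem[NOY2]{NOY2} S.~Nasseh, M.~Ono and Y.~Yoshino, \emph{Connections and na\"\i ve lifting of DG modules}, arXiv:2601.12550.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).

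\bibitem[Pr]{Pr} J.~P.~Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, Forum Math. Sigma 12 (2024).

\bibitem[Th]{Th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).

\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Progr. Math. 88 (1990).

\bibitem[Yo]{Yo} Y.~Yoshino, \emph{The theory of L-complexes and weak liftings of complexes}, J. Algebra 188 (1997).

\end{thebibliography}

\end{document}
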